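# Chaos with probability tending to one in multimodal oscillations near a subcritical Hopf bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medvedev and Yoo proved that a subcritical Hopf bifurcation with a strongly contracting global return produces multimodal oscillations, and they bounded the interspike intervals. We compute these intervals up to a bounded error, in any dimension and through degenerate Hopf points. We then determine their statistics for a nondegenerate return. Outside a parameter set whose relative measure tends to zero, Lebesgue-almost every orbit has a positive Lyapunov exponent, and its successive intervals are asymptotically independent with an explicit law. The main tool is a self-contained parameter-exclusion theorem for dissipative maps that gives asymptotically full measure.

## 1. Introduction

### Previous results

Consider a flow in $\mathbb R^3$ with a saddle-focus whose unstable eigenvalues are $\alpha\pm i\beta$, where $\alpha=O(\epsilon^2)$, and whose first Lyapunov coefficient is $\gamma>0$. Assuming a global return with strong contraction, Medvedev and Yoo [MY, Theorem 4.1] proved that the interspike intervals (ISIs) satisfy

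$$\frac1{2\alpha}\ln\Big(1+\frac{C^-\alpha}{\gamma\epsilon^4}\Big)\le\tau_n\le\frac1{2\alpha}\ln\Big(1+\frac{C^+\alpha}{\gamma\epsilon^{4+\chi}}\Big)\tag{MY}$$

for some $\chi>0$. This extended work of Guckenheimer and Willms [GW]. For $\alpha\asymp\epsilon^2$ the bounds differ by order $\epsilon^{-2}|\ln\epsilon|$, and they do not decide whether the motion is periodic.

The strongest related results that I know are the following.

* A. and L. Shilnikov [SS] give conditions for horseshoes, invariant tori and stable cycles near a saddle-focus with a strongly contracting return. Horseshoes do not describe typical orbits.
* Rodrigues [R], settling a conjecture of Bosch and Simó, obtains SRB measures in a related Shilnikov–Hopf configuration for a parameter set of *positive* measure. He uses the theory of Wang and Young [WY1, WY2], which extends [BC]. That theory gives positive measure, with the dissipation chosen sufficiently strong after the limiting circle map is fixed.
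* Takahasi [T] obtains *asymptotically full* measure for the one-dimensional maps $x\mapsto x+a+L\Phi(x)$ as $L\to\infty$.

### Setting

Take a $C^\infty$ family of vector fields near $0\in\mathbb R^{2+d}$, with small parameters $\nu=(\alpha,\mathsf p)$. The origin is an equilibrium with eigenvalues $\alpha\pm i\beta(\nu)$, where $\beta>0$, and $d\ge1$ eigenvalues with negative real part.

The reduction theorem [SSTC, Ch. 5] and the Poincaré normal form give coordinates $(\rho e^{2\pi i\theta},y)$, of any prescribed finite smoothness, in which

$$\dot\rho=\rho R(\rho,\nu)+O(\rho^\ell),\qquad \dot\theta=\Omega(\rho,\nu)+O(\rho^\ell),\qquad \dot y=A(\rho e^{2\pi i\theta},y,\nu)\,y .$$

Here $\theta\in\mathbb T=\mathbb R/\mathbb Z$, and $\langle Ay,y\rangle\le-\lambda|y|^2$ with $\lambda>0$. The functions $R=\alpha+\sum_j\gamma_j(\nu)\rho^{2j}$ and $\Omega=\beta/2\pi+\cdots$ are polynomials in $\rho^2$. The remainders do not depend on $y$, and their derivatives of order at most 5 are also $O(\rho^\ell)$. We assume:

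**(L)** $\alpha\ge0$, and for some $q\ge1$ we have $\gamma_q(0)>0$ and $\gamma_j(0,\mathsf p)\ge0$ for $j<q$.

The case $q=1$ is that of [MY]. Fix $\ell$ large in terms of $q$, and then fix small $\delta\ge\delta_1>0$. Put

$$U=\{\rho\le\delta,\ |y|\le\delta\},\qquad \Sigma=\{\rho=\delta,\ |y|\le\delta_1\},\qquad T(r)=\int_r^\delta\frac{d\rho}{\rho R}.$$

A *spike* is an exit through $\Sigma$, and $\tau_n$ is the time between spikes $n$ and $n+1$.

**Theorem A.** *Under (L), an orbit in $U$ at radius $r>0$ reaches $\rho=\delta$ after time $T(r)+O(1)$, uniformly in $r$ and $\nu$. For $q=1$ this time is*

$$\frac1{2\alpha}\ln\Big(1+\frac{\alpha}{\gamma_1r^2}\Big)+\frac{\gamma_2}{2\gamma_1^2}\ln(\alpha+\gamma_1r^2)+O(1),$$

*where the first term is read as a limit when $\alpha=0$.*

In [MY] the contraction hypotheses place the reinjection radius between $c\epsilon^{2+\chi/2}$ and $C\epsilon^2$. Inserting these values in Theorem A recovers (MY).

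For the main theorem we need a differentiable form of strong contraction, by a factor $\eta$. Outside $U$ the smooth vector field may depend on $\eta$ in any way.

**(G)** For $0\le\alpha\le\bar\alpha$, the flow carries $\Sigma$ back into $U$ in a smooth time $t_{\rm out}$, without meeting $\Sigma$ on the way. The landing point has coordinates $(\rho,\theta,y)=(\eta e^{\Phi},\vartheta,Y)$, where:

* $\Phi,\vartheta,Y$ are functions of $(\theta,y,\alpha)$ with $C^4$ norm at most $K$;
* $|\Phi_\theta|+|\Phi_{\theta\theta}|\ge1/K$ at $y=0$;
* the integral of the divergence along each excursion is at least $-K|\ln\eta|$.

For example, take a fixed return that misses the stable manifold, followed by a channel that contracts toward that manifold at rate $|\ln\eta|$. This is the mechanism of [MY]. It satisfies the first and third conditions, and the second is a generic Morse condition.

Let $F$ be the return map to $\Sigma$, and put $\mathcal L=1/R(\eta,\nu)$. In §2 we construct a phase coordinate $x=\theta+O(\delta)$ on $\Sigma$. Write $\bar\Phi(x)$ for $\Phi|_{y=0}$ in this coordinate, and $x_n$ for the phase of spike $n$.

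**Theorem B.** *Assume (L) and (G). There are $c,C,\alpha_0>0$, depending only on the local family, $\Sigma$ and $K$, with the following property. If $\eta^2\le\bar\alpha\le\alpha_0$, then for all $\alpha\in[0,\bar\alpha]$ outside a set of measure $C\bar\alpha^{1+c}$, Lebesgue-almost every $z\in\Sigma$ satisfies:*

1. *Every limit point of $\frac1n\ln\|DF^n(z)\|$ is $\ln\mathcal L+O(1)$, and in particular is positive.*
2. *We have $\tau_n=t_{\rm out}+T(\eta e^{\bar\Phi(x_n)})+O(1)$ for $n\ge1$. For every $l$ and every Lipschitz $\varphi:\mathbb T^l\to\mathbb R$,*
$$\limsup_{n\to\infty}\Big|\frac1n\sum_{j<n}\varphi(x_{j+1},\dots,x_{j+l})-\int_{\mathbb T^l}\varphi\Big|\le C_l\|\varphi\|_{\rm Lip}\,\mathcal L^{-1/40}.$$
3. *If $d=1$, then $z$ lies in the basin of an ergodic SRB measure of $F$.*

Take the scaling of [MY]: $q=1$, $\alpha=\mu\epsilon^2$ with $\mu$ in a compact subset of $(0,\infty)$, $\eta=O(\epsilon^2)$, and $t_{\rm out}=O(1)$. Then (MY) is replaced by

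$$\tau_n=\frac1{2\alpha}\ln\frac{\alpha}{\gamma_1\eta^2}-\frac{\bar\Phi(x_n)}{\alpha}+\frac{\gamma_2}{2\gamma_1^2}\ln\alpha+O(1).$$

For all $\mu$ outside a set of measure $O(\epsilon^{2c})$, the $x_n$ have the statistics of independent uniform variables, up to an error $O(\epsilon^{1/20})$.

Theorem B follows from a result on maps. Let $M=\mathbb T\times\{y\in\mathbb R^d:|y|\le1\}$. Consider $C^3$ families

$$F_a(x,y)=(h(x,a),0)+E(x,y,a),\qquad |y|\le2,\quad a\in[-1,2].$$

Put $b=L^{-20N}$, where $N$ is an integer, and assume:

* **(H1)** The derivatives of $h$ of orders 1 to 3 have norm at most $L/2$. Also $|h_x|+|h_{xx}|\ge L/K$, $\;1/K\le|h_a|\le K$, and $|h_{xa}|\le K$.
* **(H2)** $\|E\|_{C^3}\le bL^{-3}$.
* **(H3)** On $M$, the map $F_a$ is injective and $|\det DF_a|\ge b^K$.

**Theorem C.** *There are $c,C,L_0,N_0>0$, depending only on $K$ and $d$, such that the following holds for $L\ge L_0$ and $N\ge N_0$. For $a\in[0,1]$ outside a set of measure $CL^{-c}$, and almost every $z\in M$, every limit point of $\frac1n\ln\|DF_a^n(z)\|$ equals*

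$$\int_{\mathbb T}\ln|h_x(x,a)|\,dx+O(L^{-1/40}),$$

*and the estimate on averages in Theorem B(2) holds with $L$ in place of $\mathcal L$.*

**What is new.** Theorem A adds a logarithmic term and a uniform $O(1)$ error to the known leading asymptotics. The main advance is in Theorems B and C. They give a proportion of chaotic parameters tending to one for the full system, under an explicit dissipation threshold, and they describe almost every orbit in every dimension.

**Scope.** Hypothesis (G) asks for more than the hypotheses of [MY]. Some nondegeneracy is necessary, since a rotationally symmetric system can have an attracting torus. I do not verify (G) for the combustion model of [MY], and I do not prove uniqueness of the SRB measure.

**Borrowed ideas.** Parameter exclusion, binding to critical orbits and counting critical curves come from [BC, WY1]. Lemma 3 is a weighted form of Chernov's one-step expansion estimate [Ch]. The use of the Jacobian in §6 follows an idea of [BV]. No theorem from those papers is used.

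## 2. The flow: proof of Theorem A, and of Theorem B from Theorem C

### Passage time and phase

By (L),

$$R\asymp\alpha+\sum_{j\le q}\gamma_j(0,\mathsf p)\rho^{2j}\ge c\rho^{2q}.$$

Thus $\dot\rho>0$ and, for large $\ell$, we have $dt/d\rho=1/(\rho R)+O(1)$. This proves the first part of Theorem A. For $q=1$, integrate

$$\frac1R=\frac1{\alpha+\gamma_1\rho^2}-\frac{\gamma_2\rho^4}{(\alpha+\gamma_1\rho^2)^2}+O(\rho^2)$$

against $d\rho/\rho$ to obtain the second part. ∎

Put $S(r)=\int_r^\delta\Omega\,d\rho/(\rho R)$ and $\phi=\theta+S(\rho)$. The derivatives of $S$ and $1/(\rho R)$ of order at most 5 are bounded by a power of $1/\rho$ that depends only on $q$. Hence $d\phi/d\rho$ is a function of $(\rho,\phi,\alpha)$ that is $O(\rho^{\ell-C_q})$, together with its derivatives of order at most 4.

This equation is regular up to $\rho=0$. Let $x$ be the value of its solution at $\rho=0$. Then $x-\phi$ obeys the same bounds. Substituting $\phi=\theta+S$ and taking $\ell$ large, we get

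$$x=\theta+S(\rho)+\chi_0(\rho,\theta,\alpha),\qquad\|\chi_0\|_{C^4}=O(\delta).$$

The function $x$ is constant along orbits in $U$, and $(x,y)$ are coordinates on $\Sigma$.

### The first component of $F$

This component is $S(\eta e^\Phi)+O_{C^4}(1)$. Let $h$ be its restriction to $y=0$. With $s=\ln\rho$, (L) gives

$$|\partial_s^i\partial_\alpha^j(\Omega/R)|\le CR^{-1-j},\qquad-\partial_\alpha(\Omega/R)\asymp R^{-2}.$$

Let $H=-\partial_\alpha S(\eta)$, so that $H\ge c\mathcal L^2$. For $\rho\asymp\eta$ it follows that

$$-\partial_\alpha S\asymp H,\qquad|\partial_\alpha^jS|\le C\mathcal L^{j-1}H\ \ (j\ge1),\qquad|\partial_s^i\partial_\alpha^jS|\le C\mathcal L^{1+j}\ \ (i\ge1).$$

Set $\alpha=\alpha_1+a/H(\alpha_1)$ with $a\in[-1,2]$. On this range $R(\rho)$ changes by a factor $1+O(1/\mathcal L)$ for $\rho\ge c\eta$.

The derivatives of the first component in $(x,y,a)$, of orders 1 to 4, are therefore $O(\mathcal L)$. Moreover $|h_a|\asymp1$, $h_{xa}=O(1)$, and

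$$h_x=-\frac\Omega R\bar\Phi_x+O(1),\qquad h_{xx}=-\frac\Omega R\bar\Phi_{xx}+O(1+\mathcal L\bar\Phi_x^2).$$

The Morse condition now gives (H1), with $L=C\mathcal L$ and a new $K$.

### The second component of $F$

The passage times are comparable to $T_1=T(\eta)|_{\alpha=\alpha_1}$, and $T_1\ge c\max(\mathcal L,|\ln\eta|)$.

The planar vector field is $C^1$-close to a rotation. So the derivatives of its flow of order at most 3 grow at most like $Ce^{\varsigma t}$, with $\varsigma$ as small as we wish when $\delta$ and $\nu$ are small. The same holds for the derivatives of the exit time, because the exit is uniformly transverse.

In the variational equations for $y$, every forcing term contains $y$ or a lower derivative of $y$. By induction, these derivatives are $O(e^{-\lambda t/2})$. Thus the second component of $F$ has $C^3$ norm at most $e^{-c_1T_1}$ for some $c_1>0$.

Rescale $y$ by $e^{-c_1T_1/2}$. Then $F(\Sigma)\subset M$ and $\|E\|_{C^3}\le e^{-c_1T_1/4}$. Hence (H2) holds with $N=\lfloor c_1T_1/(100\ln L)\rfloor$, which tends to infinity with $\mathcal L$.

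A first-return map is injective, and Liouville's formula gives $|\det DF|\ge c\eta^Ke^{-CT_1}$. This proves (H3).

### Conclusion

We have $\mathcal L\ge c/\bar\alpha$. Cover $[0,\bar\alpha]$ by consecutive intervals $[\alpha_1,\alpha_1+1/H(\alpha_1)]$. Discard those whose triples leave $[0,\bar\alpha]$; their total length is $O(\bar\alpha^2)$. Apply Theorem C to the others. Together with Theorem A, this gives parts 1 and 2.

For part 3, replace $\Sigma$ by a nearby $C^\infty$ section. The return map is a smooth embedding of an annulus into its interior, so it extends to a $C^\infty$ diffeomorphism of the sphere. Burguet [Bu, Corollary 1] proved that, for a $C^\infty$ diffeomorphism of a compact surface, almost every point with $\limsup\frac1n\ln\|DF^n\|>0$ lies in the basin of an ergodic SRB measure. Part 3 follows. ∎

*Remark.* Exceptional parameters do occur. As $\alpha$ varies, a critical point $\zeta$ of $h$ repeatedly becomes a fixed point. Then $F$ contracts $M\cap\{|x-\zeta|\le L^{-2}\}$ into itself, which gives a stable periodic oscillation.

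## 3. Linear estimates

The rest of the paper proves Theorem C, with notation independent of the flow. Constants $c,C$ depend only on $K$ and $d$. The symbol $o(1)$ refers to $L\to\infty$ and is uniform in $N$ and in all time indices.

By (H1), $h_x(\cdot,a)$ has at most $C$ zeros, called critical points. They move with speed $O(1/L)$ in $a$. On their $c$-neighbourhoods $|h_{xx}|\ge L/2K$. Everywhere, $|h_x|\ge cL\min(1,\operatorname{dist}(x,\text{critical set}))$.

Let $\hat F(z,a)=(F_a(z),a)$. Then $\|D^i\hat F^j\|\le L^{ij}$ for $1\le i\le3$. Along an orbit $z_j=(x_j,y_j)$, write $A_j=DF_a(z_j)$. A tangent vector $(w_0,\dot a)$ has iterates $(w_j,\dot a)$, where

$$w_{j+1}=A_jw_j+\dot a\,\partial_aF.$$

With $\mathbf e=(1,0)$, define

$$e_1=L\mathbf e,\qquad e_{j+1}=A_je_j,\qquad\bar e_j=\max(|e_j|,L^{0.99j}).$$

If two $\hat F$-orbits are $\Delta$-close at times $1,\dots,j-1$, then

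$$|e_j-\tilde e_j|\le jL^j\Delta.\tag{1}$$

By (H2), $|A_jv\wedge A_jv'|\le b|v\wedge v'|$. Also, any two values of derivatives of $F$ on unit vectors have wedge product of norm at most $b$.

For a curve $(z(t),a(t))$ with $|a'|,|a''|\le1$, put $w_j=z_j'$, $u_j=z_j''$ and $\omega_j=|w_j\wedge u_j|$. Differentiation gives

$$u_{j+1}=A_ju_j+q_j,\qquad|q_j|\le2L(1+|w_j|)^2,\tag{2}$$

$$|y_{j+1}'|\le b(1+|w_j|),\qquad\omega_{j+1}\le b\big(\omega_j+|a'||u_j|+2(1+|w_j|)^3\big).\tag{3}$$

**Lemma 1.** *Let $m\ge2$, and suppose $|e_j|\ge\frac12L^{0.99j}$ for $1\le j<m$.*

*(a) $\|A_{j-1}\cdots A_i\|\le L^{-0.9i}\bar e_j$ for $1\le i\le j\le m$.*

*(b) If $\dot a=0$ and $|w_0|\le2$, then $|w_j|\le L^j\big(|w_{m-1}|/|e_{m-1}|+b^j\big)$ for $1\le j<m$.*

*(c) Suppose the orbit starts on a curve $z(t)=(t,y(t))$ with $|y'|,|y''|,|a''|\le1$ and $|a'|\le L^{-3}$. If $|w_j|\le5L^{j/4}$ for $1\le j<m$, then $|h_{xx}(x_0,a)|\ge L/2K$ and*

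$$u_j=L^{-1}h_{xx}(x_0,a)\,e_j+o(\bar e_j)\qquad(1\le j\le m).$$

*Proof.* Let $v_{j+1}=A_jv_j$. For $j<m$ write $v_j=\lambda_je_j+r_j$ with $r_j\perp e_j$. Then

$$|r_j|=\frac{|v_j\wedge e_j|}{|e_j|},\qquad v_{j+1}=\lambda_je_{j+1}+A_jr_j,\qquad|\lambda_{j+1}-\lambda_j|\le\frac{L|r_j|}{|e_{j+1}|},$$

the last for $j+1<m$.

(a) The case $i=j$ is trivial. Let $|v_i|=1$. For $i\le l<m$ we get $|r_l|\le2b^{l-i}L^{0.01i}$, and hence $|\lambda_l|\le10L^{-0.97i}$. So for $j>i$,

$$|v_j|\le10L^{-0.97i}|e_j|+2L^{1+0.01i}\le12L^{-0.97i}\bar e_j.$$

(b) Take $v_j=w_j$. Since $|w_1\wedge e_1|\le b$, we have $|r_j|\le b^j/|e_j|$. Summing the increments gives $|\lambda_j|\le|\lambda_{m-1}|+b^j/2$, and the claim follows.

(c) The bound on $w_1$ gives $|h_x|\le6L^{1/4}$, so $|h_{xx}|\ge L/2K$. We have $u_1=h_{xx}\mathbf e+O(1)$. By (2) and (a), the error in $u_j$ is at most

$$C\bar e_j\Big(L^{-0.9}+\sum_{i\ge1}L^{1+i/2-0.9(i+1)}\Big)=o(\bar e_j).\qquad∎$$

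## 4. Good parameters and admissible curves

A large integer $m_0=m_0(d)$ will be fixed in §5, and we take $N\ge m_0$. Put $k(p)=0$ for $p\le m_0$, and $k(p)=\lceil p/N\rceil$ for $p>m_0$.

A vector $(w_0,\dot a)$ *has a past of length $k$* if it is the $k$-th iterate of a vector based in $M$, and $|w_{-j}|\le|w_0|$ for $0\le j\le k$.

**Definition.** A parameter $a\in[0,1]$ is *$m$-good* if the following holds for each $2\le p\le m$. Let $(w_0,\dot a)$ be any vector at this parameter with $w_0=(1,w_0^y)$, $|w_0^y|\le1$, $|\dot a|\le L^{-3p}$, and a past of length $k(p)$. Then

$$|w_j|\le4L^{j/4}\ \text{ for }1\le j<p\qquad\Longrightarrow\qquad|e_p|\ge L^{0.99p}.$$

The parameter is *good* if it is $m$-good for every $m$.

Thus, as long as a vector has not recovered from passing a fold, the horizontal direction after the fold expands at nearly the maximal rate.

A curve $(t,y(t),a(t))$, $t\in J$, is *$P$-admissible* if

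$$|J|\le1,\qquad|y'|,|y''|,|a''|\le1,\qquad|a'|\le L^{-3P},$$

and all its tangent vectors have a past of length $k(P)$.

**Lemma 2.** *On a $P$-admissible curve, the set of $t$ for which $a(t)$ is $P$-good is covered by disjoint intervals of two kinds.*

* *At most $C$ **terminal** intervals. Each has length at most $L^{-0.7P}$, and on it $|w_j|\le4L^{j/4}$ for $1\le j\le P$.*
* ***Regular** intervals $W$, each with a time $p=p(W)\le P$. The image of $W$ under $\hat F^p$, parametrized by $x$, is $P$-admissible. On $W$ we have $|w_j|\le CL^{-1/8}|w_p|$ for $0\le j<p$, so pasts lengthen by $p$.*

*For each $p\ge2$ there are at most $CL^{1/4}$ regular intervals with time $p$, and $|x_p'|\ge\frac12L^{p/4}$ on them.*

*Proof.* Fix a value $a_0$ of $a(t)$. Then $x_1'=h_x(t,a_0)+O(1)$ and $x_1''=h_{xx}(t,a_0)+O(1)$. So $\{|x_1'|\le L^{1/8}\}$ has at most $C$ components, each of length at most $CL^{-7/8}$. Assign time 1 to the complement of this set.

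Starting from each component $J_1$, we construct nested intervals $J_p$ such that

$$|J_p|\le L^{-0.7p},\qquad|w_j|\le4L^{j/4}\ \text{ on }J_p\quad(1\le j\le p).\tag{4}$$

Suppose $J_{p-1}$ is given, with $2\le p\le P$. If it contains no $t_0$ with $a(t_0)$ $P$-good, discard it. Otherwise $|e_j(t_0)|\ge L^{0.99j}$ for $j\le p$.

By (4), the orbits from $J_{p-1}$ stay $5L^{-0.45(p-1)}$-close up to time $p-1$. By (1), $e_j(t)=e_j(t_0)+o(|e_j(t_0)|)$ for $j\le p$. Lemma 1(c) now shows that on $J_{p-1}$,

$$w_p'=u+o(|u|)$$

for a constant vector $u$ with $|u|\ge cL^{0.99p}$.

Let $J_p$ be the convex hull of $\{t\in J_{p-1}:|w_p|\le L^{p/4}\}$. Then $|J_p||u|\le(2+o(1))L^{p/4}$, which gives both parts of (4). Assign time $p$ to the at most two components of $J_{p-1}\setminus J_p$. The intervals $J_P$ are terminal.

On a component with time $p\ge2$ we have $|w_p|>L^{p/4}$, and on one with time 1 we have $|w_1|>L^{1/8}$. This gives the comparison with earlier $w_j$.

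By (2), $|u_j|\le CL^j$ for $j\le p$, so $|a'||u_j|\le1$. Then (3) gives $|y_p'|\le Cb|w_p|$ and $\omega_p\le Cb|w_p|^3$. Hence the image is a graph over $x$, with first and second $y$-derivatives $O(b)$. Furthermore,

$$\Big|\frac{da}{dx_p}\Big|\le|a'|,\qquad\Big|\frac{d^2a}{dx_p^2}\Big|\le\frac{|a''|}{|x_p'|^2}+\frac{|a'||u_p|}{|x_p'|^3}\le1.$$

Cut each component, from left to right, into intervals whose images have $x$-length 1, with at most one shorter remainder. These are the regular intervals.

For $p\ge2$, the image of $J_{p-1}$ has length at most $CL|J_{p-1}|(1+\sup|w_{p-1}|)$. This is $O(L^{1/4})$ for $p=2$ and $O(L^{0.1})$ for $p\ge3$. ∎

**Lemma 3.** *Let $|s|\le1/20$, and let $\varphi:\mathbb T\to\mathbb R$ have supremum norm and Lipschitz constant at most 1. Then*

$$\sum_{p(W)\ge2}\sup_W\frac{L^{p/10}}{|x_p'|}\le CL^{-1/20},$$

$$\sum_{p(W)=1}\sup_W\frac{e^\varphi|x_1'/L|^s}{|x_1'|}\le\int_{\mathbb T}e^\varphi|h_x(x,a_0)/L|^s\,dx+CL^{-1/20}.$$

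*Proof.* The first sum is at most $C\sum_{p\ge2}L^{1/4-0.15p}$.

Let $G$ be the function in the second sum. If the image of $W$ has $x$-length 1, then $\inf_WG\le\int_WG|x_1'|\,dt$. So the sum is at most

$$\int G|x_1'|\,dt+\operatorname{Var}G+C\sup G,$$

all taken over $\{|x_1'|>L^{1/8}\}$. On this set $G\le CL^{-0.08}$.

The variation obeys the same bound. Indeed, $x_1'$ is monotone near each critical point, and elsewhere $G'=O(1/L)$. Finally, $x_1'=h_x\cdot(1+O(L^{-1/8}))$ on this set. ∎

**Iteration.** Apply Lemma 2 again to the image of each regular interval, and continue. A point *survives $i$ steps* if it lies in a regular interval $i$ times in succession. Let $\tau_i$ be the total time of these steps.

At each step choose a weight function $g$, which may depend on the current curve, such that $\sum_W\sup_We^g/|x_p'|\le Z$. By the chain rule, the corresponding sum after $i$ steps is at most $Z^i$. All images have $x$-length at most 1, so

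$$\int_{\text{survivors of }i\text{ steps}}e^{g_1+\dots+g_i}\,dt\le Z^i.\tag{5}$$

For $g=0$ we may take $Z=2$. The same sum then gives

$$\big|\{t:\ t\text{ terminates at step }i+1\text{, performed with the value }P\}\big|\le C2^iL^{-0.7P}.\tag{6}$$

## 5. Most parameters are good

**Lemma 4.** *The parameters that are not $m_0$-good have measure at most $CL^{-c}$.*

*Proof.* Put $\epsilon_j=3^{j-m_0}/1000$, so that $\epsilon_1+\dots+\epsilon_{j-1}\le\epsilon_j/2$. For each critical point $\zeta$ and each $1\le j\le m_0$, require $h^j(\zeta)$ to be at distance at least $L^{-\epsilon_j}$ from the critical set. Here $h^j$ is the iterate at fixed $a$.

Fix $\zeta$. Inductively, the first $j-1$ requirements hold on a union of at most $CL^{j-1}$ intervals. On these, the chain rule and (H1) give, for each critical point $\tilde\zeta$,

$$cL^{j-1-\epsilon_j/2}\le\Big|\frac d{da}\big(h^j(\zeta)-\tilde\zeta\big)\Big|\le CL^{j-1}.$$

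So the $j$-th requirement removes at most $CL^{j-1}$ intervals, of total length at most $CL^{-\epsilon_j/2}$.

We show by induction on $p\le m_0$ that the remaining parameters are $p$-good. Take a vector as in the definition, with $|w_j|\le4L^{j/4}$ for $1\le j<p$. Since $b\le L^{-20m_0}$,

$$w_{p-1}=L^{-1}h_x(x_0,a)\,e_{p-1}+O(1).$$

Also $|e_{p-1}|\ge L^{0.99(p-1)}$. Hence $x_0$ is within $CL^{-0.74(p-1)}$ of a critical point $\zeta$. For $1\le j<p$ it follows that

$$|x_j-h^j(\zeta)|\le CL^{j-1.48(p-1)}\le CL^{-0.48}.$$

Thus $|h_x(x_j,a)|\ge cL^{0.999}$ for these $j$, and so $|e_p|\ge L^{0.99p}$. ∎

**Proposition 5.** *For $m>m_0$, let $B_m$ be the set of parameters that are $(m-1)$-good but not $m$-good. Its outer measure is at most $L^{-\lfloor m/1000\rfloor/10}$.*

*Proof.* Put $k=k(m)$. Then $1\le k\le2m/m_0$ and $b^k\le L^{-20m}$. An exponent $O(k)$ below has a constant depending only on $d$. We choose $m_0$ so large that all these exponents are less than $10^{-6}m$.

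Each $a_*\in B_m$ has a *witness*. This is a vector $(w_0,\dot a)$ at a point $(x_*,y_*)$, as in the definition with $p=m$, such that

$$|w_j|\le4L^{j/4}\ \text{ and }\ |e_j|\ge L^{0.99j}\quad(1\le j<m),\qquad|e_m|<L^{0.99m}.\tag{7}$$

**Step 1: every witness is almost tangent to one of a few graphs.**

Let $\sigma=L^{-\kappa k}$, where $\kappa=\kappa(d)\ge20$ is fixed in Step 2. The estimates before that choice do not depend on $\kappa$. Fix a $\sigma$-net of $M\times\{|w|\le2\}\times[0,1]$ with $O(\sigma^{-2d-3})$ points. Choose a net point $(\bar z,\bar w,\bar a)$ within $\sigma$ of $(z_{-k},w_{-k},a_*)$.

For $|t|,|a-\bar a|\le L^{-4k}$ and $0\le j\le k$, put $\Psi_j(t,a)=F_a^j(\bar z+t\bar w)$. Then $\partial_t\Psi_j=w_{j-k}+o(1)$. So $|\partial_t\Psi_j|\le2$, and the $x$-component of $\partial_t\Psi_k$ is at least $1/2$.

Let $\bar x$ be the $x$-coordinate of $\Psi_k(0,\bar a)$; note that $|x_*-\bar x|\le2L^k\sigma$. The map $\Psi_k$ defines a graph

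$$y=\psi(x,a),\qquad|x-\bar x|,|a-\bar a|\le L^{-6k},\qquad\|\psi\|_{C^3}\le L^{O(k)}.$$

By (3), $|\psi_x|,|\psi_{xx}|\le Cb$. Similarly,

$$|\partial_t\Psi_{j+1}\wedge\partial_a\Psi_{j+1}|\le b\,|\partial_t\Psi_j\wedge\partial_a\Psi_j|+2b,$$

which gives $|\psi_a|\le Cb$. We claim that

$$|y_*-\psi(x_*,a_*)|+|w_0^y-\psi_x(x_*,a_*)|\le L^{-2.9m}.\tag{8}$$

Write $F_{a_*}^k=(X,Y)$ on the $L^{-4k}$-ball about $\bar z$. On this ball $\partial_{\bar w}X\ge1/2$. The operator $\Lambda^2DF_{a_*}^k$ is a product of $k$ factors, each of norm at most $b$ and with derivative at most $bL^k$. Hence the $\mathbb R^d$-valued form $dX\wedge dY$ has $C^1$ norm at most $b^kL^{O(k)}$.

Put $\mathfrak s=\partial_{\bar w}Y/\partial_{\bar w}X$. The same bound holds for

$$\varpi=dY-\mathfrak s\,dX=\frac{\iota_{\bar w}(dX\wedge dY)}{\partial_{\bar w}X}.$$

For $v\in\ker dX$ we have $dY(v)=\varpi(v)$ and $d\mathfrak s(v)=d\varpi(\bar w,v)/\partial_{\bar w}X$. So $Y$ and $\mathfrak s$ have derivatives at most $b^kL^{O(k)}$ along the level sets of $X$.

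Project the segment from $z_{-k}$ to $\bar z$ onto $\{X=x_*\}$, in the direction $\bar w$. This gives a path of length $O(L^k\sigma)$ from $z_{-k}$ to a point of the line $\bar z+t\bar w$. At that point $Y=\psi(x_*,a_*)$ and $\mathfrak s=\psi_x(x_*,a_*)$. Finally,

$$w_0^y-\mathfrak s(z_{-k})=\varpi(w_{-k})+O(L^k|\dot a|).$$

The left side of (8) is therefore at most $L^{O(k)}(b^k+|\dot a|)$, which proves the claim.

From now on let $z_j(x,a)=F_a^j(x,\psi(x,a))$ and $w_j=\partial_xz_j$. By (8), at $(x_*,a_*)$ the vectors $w_j$ and $e_j$, $j\le m$, differ from those of the witness by $O(L^{-0.9m})$. So (7) holds there up to factors $1+o(1)$.

**Step 2: critical curves.**

At $(x_*,a_*)$, Lemma 1(b) gives $|w_k|\le L^{-0.7m}$. By Lemma 1(c), some coordinate $f$ of $w_k$ satisfies $|f_x|\ge2$ there. Also $\|f\|_{C^2}\le L^{O(k)}$.

Fix $\kappa$ so large that $|f_x|\ge1$ on the rectangle $|x-\bar x|\le\sigma^{1/2}$, $|a-\bar a|\le\sigma$, and that $f(x_*,\cdot)$ varies by less than $\sigma^{1/2}/4$ on it. By the choice of $m_0$, we have $L^{-0.7m}\le\sigma$.

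The zero set of $f$ in this rectangle is then a graph $x=\zeta(a)$ over $|a-\bar a|\le\sigma$, with

$$\|\zeta\|_{C^2}\le L^{O(k)},\qquad|\zeta(a_*)-x_*|\le L^{-0.7m}.$$

This graph depends only on the net point and the chosen coordinate. So there are only $L^{O(k)}$ such graphs.

At the parameter $a_*$, we have $|w_k|\le L^{-0.69m}$ between $x_*$ and $\zeta(a_*)$. The orbits of these two points are therefore $L^{-0.69m}$-close up to time $k$, and $L^{-1.39m}$-close at time $k$. Hence they are $L^{-0.39m}$-close up to time $m$. By (1), the bounds on $e_j$ in (7) hold at $(\zeta(a_*),a_*)$, again up to factors $1+o(1)$.

Put $\xi_j(a)=z_j(\zeta(a),a)$ and $V_j=\xi_j'=\partial_az_j+\zeta'w_j$. We have

$$\partial_az_1=h_a\mathbf e+O(b),\qquad\partial_az_{j+1}=A_j\partial_az_j+O(1).$$

At $a_*$, also $|\zeta'w_j|\le L^{j-0.68m}$ for $k\le j\le m$. By Lemma 1(a), for these $j$,

$$V_j(a_*)=L^{-1}h_a\,e_j+O(L^{-1.8}\bar e_j).$$

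Consequently,

$$|V_j(a_*)|\ge L^{0.99j-2}\quad(k\le j<m),\qquad|V_m(a_*)|\le L^{0.99m}.\tag{9}$$

On the whole domain of $\zeta$ we have $|V_j|\le L^{j+O(k)}$ and $|V_j'|\le L^{2j+O(k)}$.

**Step 3: the measure of the parameters satisfying (9).**

Let $n_1=\lfloor m/1000\rfloor$ and $P=\lfloor n_1/4\rfloor$. Choose $n\in[0,n_1]$ maximizing $2^{-n}|V_n(a_*)|$. Then

$$|V_n(a_*)|\ge L^{0.98n_1},\qquad n\ge0.97n_1,\qquad|V_j(a_*)|\le\tfrac12|V_n(a_*)|\quad(j<n).$$

Cut the domain of $\zeta$ by a grid of mesh $L^{-1.03n_1}$, and let $I$ be the piece containing $a_*$. On $I$, each $V_j$ with $j\le n$ varies by at most $L^{0.97n_1+O(k)}=o(|V_n|)$. So the tangent vectors of the curve $(\xi_n(a),a)$, $a\in I$, have a past of length $n\ge k(P)$.

Apply (3) with $t=a$, noting that $|V_j'|\le|V_n|^3$ for $j\le n$. It shows that this curve is a graph over $x$, with first and second $y$-derivatives $O(b)$. Its $x$-length is at most 1, and

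$$|da/dx|\le2L^{-0.98n_1}\le L^{-3P},\qquad|d^2a/dx^2|\le1.$$

Thus the curve is $P$-admissible. Counting the choices of $\zeta$, $I$ and $n$, at most $L^{1.04n_1}$ such curves arise.

On each of them perform $m$ steps of the iteration, with this fixed $P$. The point corresponding to $a_*$ is never discarded, since $a_*$ is $P$-good. By (6), the points that terminate have $x$-measure at most

$$C2^mL^{-0.7P}\le L^{-0.17n_1}.$$

Suppose instead that $a_*$ survives, with total time $\tau\ge m$. By (9), $|V_{n+\tau}(a_*)|\le2L^{n+\tau-0.01m}$. So the expansion $|x_\tau'|$ along the admissible curve is at most $L^{\tau-9n_1}$ at this point.

Use (5) with $g=\frac1{20}\ln(L^p/|x_p'|)$. Lemma 3 allows $Z=C$. The survivors with such small expansion therefore have $x$-measure at most

$$C^mL^{-0.45n_1}\le L^{-0.17n_1}.$$

Converting to measure in $a$ and summing over the curves gives

$$|B_m|\le L^{1.04n_1}\cdot2L^{-0.98n_1}\cdot2L^{-0.17n_1}\le L^{-n_1/10}.\qquad∎$$

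By Lemma 4 and Proposition 5, all $a\in[0,1]$ outside a set of measure $CL^{-c}$ are good.

## 6. Almost every orbit at a good parameter

Fix a good $a$ and write $F=F_a$. Start the iteration on each circle $y=\text{const}$ in $M$, cut at $x=0$, with $a(t)\equiv a$.

At elapsed time $n$, tangent vectors have a past of length $n$. We may therefore use $P(0)=m_0$, and $P(n)=Nn$ for $n\ge1$. Nothing is discarded. Let $n(z)$ be the elapsed time at which $z$ falls into a terminal interval, with $n(z)=\infty$ if it never does. All cuts are canonical, so $n(\cdot)$ is measurable. By (6) and Fubini's theorem,

$$\operatorname{vol}\{z:n(z)=n\}\le L^{-Nn/2}\qquad(n\ge1).\tag{10}$$

**Lemma 6.** *Almost every $z\in M$ has an iterate $z'$ with $n(z')=\infty$.*

*Proof.* If $n=n(z)<\infty$, restart at $z'=F^{n+1}z$. Goodness, applied at the terminal point $F^nz$, gives

$$|DF^j(z')\mathbf e|\ge L^{0.99j-0.01}\qquad(0\le j<P(n)).$$

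If $n'=n(z')$ is also finite, the bound on terminal intervals gives

$$|DF^{2n'+1}(z')\mathbf e|\le4L^{n'+(n'+1)/4}.$$

These inequalities are incompatible unless $2n'+1\ge P(n)$. Hence $n'\ge P(n)/3$.

Suppose $z$ restarts infinitely often, with successive values $n_1,n_2,\dots$. Then $n_2\ge1$ and $n_{i+1}\ge Nn_i/3$. For $i\ge2$, the $i$-th restart occurs at time

$$\sum_{l\le i}(n_l+1)\le4n_i\le12n_{i+1}/N.$$

So for infinitely many $n$, the point $z$ belongs to

$$\bigcup_{0\le t\le12n/N}F^{-t}\{n(\cdot)=n\}.$$

By (H3) and (10), this set has volume at most $(n+1)L^{240Kn-Nn/2}$. These volumes are summable if $N>480K$. The Borel–Cantelli lemma finishes the proof. ∎

The conclusions of Theorem C are unchanged when a point is replaced by an iterate, and preimages of null sets are null. So it suffices to treat almost every point with $n(z)=\infty$.

By (5), Markov's inequality and the Borel–Cantelli lemma, almost every such point satisfies

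$$\limsup_{i\to\infty}\frac{g_1+\dots+g_i}{i}\le\ln Z.\tag{11}$$

Put $\varepsilon=L^{-1/40}$. We apply (11) to three kinds of weights, obtaining $Z$ from Lemma 3 each time.

**Long steps.** Take $g=p$ if $p\ge2$, and $g=0$ if $p=1$. Then $Z=1+O(\varepsilon^2)$. So steps with $p\ge2$ occupy an asymptotic fraction $O(\varepsilon^2)$ of the time, and eventually

$$i\le\tau_i\le(1+C\varepsilon^2)i.$$

**The exponent.** Take $g=\pm\varepsilon\ln|x_p'/L^p|$, and put $\mathcal I=\int\ln|h_x/L|\,dx$. The zeros of $h_x/L$ are uniformly nondegenerate. Hence $\mathcal I=O(1)$ and $\ln Z=\pm\varepsilon\mathcal I+O(\varepsilon^2)$.

Let $w_n=DF^n(z)\mathbf e$. By (11), all limit points of $i^{-1}\ln(|w_{\tau_i}|/L^{\tau_i})$ are $\mathcal I+O(\varepsilon)$. The sequence $|w_n|/L^n$ is nonincreasing, so we can interpolate between the times $\tau_i$. All limit points of $n^{-1}\ln|w_n|$ are therefore $\ln L+\mathcal I+O(\varepsilon)$.

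Write the iterates of any other vector as $\lambda_nw_n+r_n$ with $r_n\perp w_n$. As in Lemma 1, $|r_n|$ and $|\lambda_{n+1}-\lambda_n|$ decay geometrically. Hence $\|DF^n(z)\|\le C(z)|w_n|$, and the formula for the exponent follows.

**Independence.** First let $\varphi:\mathbb T^l\to\mathbb R$ have Lipschitz norm at most 1 and zero mean in its last variable.

On a curve of the iteration at elapsed time $j\ge l$, the earlier coordinates $x_{j-l+1},\dots,x_{j-1}$ vary by $O(L^{-1/8})$, by Lemma 2. Freeze them at their values at the midpoint of the curve. Take $g=\pm\varepsilon\varphi(\text{frozen values},x_j)$ on steps with $p=1$, and $g=0$ on all other steps.

Then $Z=1+O(\varepsilon^2)$. By (11) and the bound on long steps, all limit points of the time averages of $\varphi(x_{j-l+1},\dots,x_j)$ are $O_l(\varepsilon)$.

For a general $\varphi$, integrate out the variables one at a time, starting with the last. This writes $\varphi-\int\varphi$ as a sum of $l$ functions of the type just treated. Finally, the Lipschitz unit ball has a countable uniformly dense subset, so one null set serves for all $\varphi$ and $l$.

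This proves Theorem C, and with it Theorem B. ∎
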